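# Mott crystals of arbitrarily long period in bilayer optical superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study softcore bosons in one layer of a period-two superlattice, coupled to hardcore or three-body constrained bosons in a second layer. The known Mott lobes of this system have an integer number $n$ of particles per supercell. We prove that at strong coupling there are also gapped, incompressible phases that spontaneously multiply the lattice period by any prescribed integer $L$. They occur in both the two-dimensional bilayer and the two-leg ladder, although the layers have equal hopping and every interaction is confined to one rung. They include plateaus at $n=4-1/L$ in the bilayer and $n=3+1/L$ in the ladder. For the ladder we obtain the plateau boundaries in closed form to leading order. We also prove that a period-doubled phase occurs in the previously studied plane of equal chemical potentials.

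## I. INTRODUCTION

Ultracold bosons in optical lattices realize the Bose-Hubbard model and its transition from a superfluid to a Mott insulator (MI) [1,2]. Strong two- or three-body effects can limit the site occupation to one or two, giving hardcore bosons (HCBs) or three-body constrained bosons (TBCs) [3]. Dipolar forces can couple layers between which there is no tunneling [4]. A superlattice adds insulators at fractional filling per site, both for one species [5,6] and for mixtures [7,8].

Lahiri, Mondal, Singh and Mishra [9] combined these ingredients. Using cluster mean-field theory and the density matrix renormalization group, they found a sequence of MI lobes. Each has an integer number of particles per supercell and a pattern that repeats from one supercell to the next. Rigorous results on Mott gaps, such as Refs. [10–12], likewise concern integer filling of the unit cell.

Crystals of longer period are known when one species is immobile, as in the Falicov-Kimball model [13–15], or heavy [16]. They also arise from off-site interactions [17] and in dynamical lattices [18]. We show that the model of Ref. [9], which has none of these features, supports crystals of every period. At a superlattice resonance, certain rung states act as impenetrable walls. The walls repel through the zero-point energy of the bosons between them, as Casimir impurities do [19]. This selects a wall spacing, as in the domain-wall theory of Fisher and Szpilka [20].

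The Hamiltonian is

$$
H=-t\sum_{\langle ij\rangle,\sigma}(a^\dagger_{i\sigma}a_{j\sigma}+{\rm H.c.})
+\sum_{i,\sigma}\Big[\frac{U_\sigma}{2}n_{i\sigma}(n_{i\sigma}-1)-(\mu_\sigma-\lambda_i)n_{i\sigma}\Big]
+U_{AB}\sum_i n_{iA}n_{iB}. \tag{1}
$$

Here $\sigma=A,B$, and $i$ labels a *rung*, meaning two facing sites. Layer-A has no occupation cutoff. In layer-B, $n_{iB}\le b$, with $b=1$ for HCBs and $b=2$ for TBCs. Along the first lattice direction, $\lambda_i$ alternates between $\lambda$ (*shallow* rungs) and $0$ (*deep* rungs). A *cell* is a shallow rung together with the deep rung on its right. We use a torus of $M^d$ cells, with $d=2$ for the bilayer and $d=1$ for the ladder.

Let $w_x$ project the shallow rung of cell $x$ onto a specified Fock state, called a wall. We call $H$ an **$L$-crystal** with fillings $(\nu_A,\nu_B)$ if the following holds for all large $M$ divisible by a fixed integer.

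* **(a)** The lowest $L$ levels in Fock space have splittings exponentially small in $M$. An $M$-independent gap separates them from all other levels.
* **(b)** All $L$ states have exactly $N_\sigma=\nu_\sigma M^d$ particles.
* **(c)** Their equal mixture converges to $L^{-1}\sum_{m=0}^{L-1}\omega_m$. The states $\omega_m$ cluster exponentially and are translates of one another. Moreover, $\omega_m(w_x)>1-1/(4L)$ if $x_1\equiv m \pmod L$, and $\omega_m(w_x)<1/(4L)$ otherwise.

The total filling per cell is $n=\nu_A+\nu_B$. Properties (a) and (b) make both layers incompressible.

Section II develops two tools. Section III proves the existence of the crystals, and Sec. IV concludes.

## II. METHOD

### A. Stability of a crystal

By a *circuit* we mean a periodic product of boundedly many layers of local, real, number-conserving unitaries. Fix a Fock configuration with period $L$ along the first direction and constant along the second. Call its translates $\Omega_0,\dots,\Omega_{L-1}$, and suppose that $\Omega_m$ has walls exactly at $x_1\equiv m$.

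**Lemma 1.** *Suppose a circuit $W$ satisfies $\|Ww_xW^\dagger-w_x\|\le 1/(10L)$ and*

$$WHW^\dagger={\rm const}+\sum_x(g_x+v_x).$$

*Let $h_x\ge0$ be diagonal. Assume that $g_x,v_x,h_x$ are real symmetric, conserve $N_A$ and $N_B$, have range and period $r$, and satisfy the following.*

1. *$h_x\Omega_m=0$, the nonzero eigenvalues of $h_x$ are at least $E_*>0$, and $h_x$ grows at least linearly with the occupation of cell $x$.*
2. *A configuration annihilated by all $h_y$ with $|y-x|\le r$ agrees with some $\Omega_m$ within distance $L$ of $x$.*
3. *$c\,h_x\le g_x\le c^{-1}h_x$ and $\pm v_x\le\beta\big(E_*+\sum_{|y-x|\le r}h_y\big)$.*

*There is $\beta_0(c,r,L)>0$ such that, for $\beta\le\beta_0$, $H$ is an $L$-crystal with the fillings of $\Omega_m$.*

The proof adapts Yarotsky's treatment of a unique ground state [21], which builds on Ref. [22], and combines it with Pirogov-Sinai theory. We use the latter in the following form [23,24]; see Ref. [25] for quantum observables.

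Consider a contour model on a torus of side $K$ and dimension $D\ge2$. It has $L$ reference labels of weight one, and real, translation-invariant contour weights with $|\rho(Y)|\le\theta^{|Y|}$. If $\theta$ is small enough, depending on $D$ and $L$, there are constants $f$ and $\kappa>0$ and a set of $s\ge1$ stable labels with these properties as $K\to\infty$.

* **(P1)** Configurations containing a contour of diameter at least $K/3$ contribute at most $e^{-fK^D-\kappa K}$ in modulus. This uses only the bound on the weights of those large contours. The other configurations contribute $[s+O(e^{-\kappa K})]e^{-fK^D}$.
* **(P2)** Expectations of local observables, inserted by modifying nearby contour weights, converge to the equal average of $s$ states, one for each stable label. Each state clusters exponentially and approaches its reference state as $\theta\to0$.

*Proof of Lemma 1.* Average $g_y$ and $h_y$ over $|y-x|\le r$, rescale, and rename the constants. The Hamiltonian becomes $H_0+\sum_x\phi_x$, where

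$$H_0=\sum_xh_x,\qquad \pm\phi_x\le(1-c)h_x+\beta .$$

The nonzero eigenvalues of $h_x$ are now at least 1, and $h_x=0$ fixes the label $m$ near $x$. Every number sector is finite dimensional, and the norm estimates below are uniform in the sector.

*Step 1: splitting the perturbation.* Let $Q_x$ project onto the range of $h_x$. Put $\phi'_x=Q_x\phi_xQ_x$ and $\phi''_x=\phi_x-\phi'_x$. For $\beta\le c/2$, the Cauchy-Schwarz inequality gives

$$\pm\phi'_x\le(1-c/2)h_x,\qquad \pm\phi''_x\le3\sqrt\beta\,(h_x+1). \tag{2}$$

Group the cells into blocks of side $M_0\ge(2r+1)k$, where $M_0$ is a multiple of $r$ and $L$, and $k$ is chosen below. For a set $I$ of blocks, define

$$T_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\exp\Big[-\tau\Big(H_0+\sum_{x\in I'}\phi_x\Big)\Big].$$

The sum of all $T_I$ is the full propagator. The Dyson series of $T_I$ contains exactly those terms that have an insertion from every block of $I$ and from no other block.

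Call a block *bad* if some $h_x$ in it is nonzero. Let $P_{\mathcal D}$ project onto configurations whose set of bad blocks is $\mathcal D$. We claim that, for any $\theta_1>0$, the parameters can be chosen so that

$$\|T_IP_{\mathcal D}\|\le\theta_1^{|I\cup\mathcal D|}. \tag{3}$$

*Step 2: proof of Eq. (3).* Let $\hat\xi$ be the cube of $3^d$ blocks centered on block $\xi$. Choose $S\subset I\cup\mathcal D$ with $|S|\ge5^{-d}|I\cup\mathcal D|$ so that the cubes $\hat\xi$, $\xi\in S$, are disjoint. In each of them, multiply $\phi'_x$ by $z_\xi$ and $\phi''_x$ by $z'_\xi$, where

$$|z_\xi|\le\zeta=\frac{1-c/4}{1-c/2},\qquad |z'_\xi|\le\beta^{-1/4}.$$

For small $\beta$, Eq. (2) bounds the real part of each Hamiltonian in $T_I$ from below by

$$(c/8)H_0-3\beta^{1/4}M_0^d|I|.$$

For each $\xi\in S$, split the Taylor series of $T_IP_{\mathcal D}$, evaluated at $z=z'=1$, into three parts:

* terms containing $z'_\xi$;
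* terms without $z'_\xi$ and of degree at least $k$ in $z_\xi$;
* the remaining terms.

By the Schwarz lemma and Cauchy's estimates, these three operations have norms at most $2\beta^{1/4}$, $\zeta^{1-k}/(\zeta-1)$ and $\zeta/(\zeta-1)$ on bounded analytic functions.

A term of the third kind has fewer than $k$ insertions in $\hat\xi$, all of type $\phi'$. Hence some shell of thickness $2r+1$ surrounding $\xi$ in $\hat\xi$ contains no insertion. Let $\Pi$ be the product of $1-Q_x$ over the cells enclosed by this shell. Outer insertions commute with $\Pi$, and inner insertions annihilate it on both sides.

Since $\xi\in I\cup\mathcal D$, either the term has an inner insertion or its initial state has $\Pi=0$. Thus $\Pi=0$ throughout the term. We may therefore add $(c/8)\prod_{x\in\hat\xi}(1-Q_x)$ to $H_0$ without changing it. This raises the lower bound on the real part by $c/8$ for each block of the third kind. Summing over the three choices gives

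$$
\|T_IP_{\mathcal D}\|\le\big(2e^{3\tau M_0^d\beta^{1/4}}\big)^{|I|}
\Big[2\beta^{1/4}+\frac{\zeta}{\zeta-1}\big(\zeta^{-k}+e^{-c\tau/8}\big)\Big]^{|S|}.
$$

Choosing $k$ and $\tau$ large, and then $\beta$ small, proves Eq. (3). We arrange that it also holds with time steps $2\tau$ and $3\tau$.

*Step 3: contours.* Put $K=M/M_0$ and expand the trace of $K$ propagators in the sets $I_j$ and $\mathcal D_j$. In time slab $j$, mark the blocks in $I_j\cup\mathcal D_{j-1}\cup\mathcal D_j$ and their spatial neighbors. Contours are the connected components of the marked set.

Outside the contours the configuration is frozen and carries a locally constant label $m$. Operators belonging to different contours act on separate variables, so the weights factorize.

A contour of diameter less than $K/3$ begins and ends in reference states, so its weight is bounded by a product of operator norms. There are at most $4^{|Y|}$ choices of $(I_j,\mathcal D_j)$ for a given contour, and $|Y|\le2\cdot3^d\sum_j|I_j\cup\mathcal D_{j-1}|$. Hence

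$$|\rho(Y)|\le\big(4\theta_1^{1/(2\cdot3^d)}\big)^{|Y|}.$$

For the union $Y$ of the large contours, use the trace norm in the slab containing the fewest marked blocks. Assumption 1 and the min-max principle bound the extra cost by $C^{|Y|/K}$, which is harmless for large $K$. Thus (P1) and (P2) apply with $D=d+1$.

*Step 4: conclusions.* For small $\theta_1$, each stable state has the wall profile in (c). The Gibbs state of the original $H$ is translation invariant. If a label were unstable, the average wall density would be below $1/(4L)$ on its columns and at least $3/(4L)$ on others. Therefore $s=L$. Translations permute the $\omega_m$, because the decomposition into clustering states is unique.

For time step $j\tau$, the constant in (P1) is $jf$, since it is proportional to the ground-state energy density. Let $E_i$ be the eigenvalues of the rescaled Hamiltonian, and put $y_i=\exp(-K\tau E_i+fK^{d+1})$. Then

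$$\sum_i y_i^j=L+O(e^{-\kappa K}),\qquad j=1,2,3.$$

It follows that $\sum_i y_i(1-y_i)^2=O(e^{-\kappa K})$. Exactly $L$ of the $y_i$ are therefore exponentially close to 1, and the others have an exponentially small sum. This proves (a), with gap at least $\kappa/(2\tau)$ in rescaled units. Together with (P2), it also proves (c).

Finally, insert $\exp[i\sum_\sigma\vartheta_\sigma(N_\sigma-\nu_\sigma M^d)]$ in the trace. All $\Omega_m$ have the same particle numbers in each block. By number conservation, the weights of small contours are unchanged, while large contours obey the same bound as before. Averaging over $\vartheta_\sigma$ shows that all other number sectors have exponentially small Gibbs weight. This proves (b). ∎

### B. Eliminating excited rung states

We use a circuit version of local degenerate perturbation theory [26,27]. Consider

$$H'=\sum_i\varepsilon_i+\epsilon\sum_{\langle ij\rangle}T_{ij}.$$

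Each $\varepsilon_i\ge0$ is diagonal and is at least $c(1+n_i)$ outside its kernel, where $n_i$ is the total rung occupation. The kernel consists of one state on a deep rung and two on a shallow rung. The real, number-conserving terms $T_{ij}$ are bounded by $C(1+n_i+n_j)$.

Operators on the kernel are polynomials in the wall projectors $w_x$ and the flips $\sigma_x^\pm$. We extend them to Fock space by letting $w_x$ and $\sigma_x^\pm$ vanish on excited states. Write $\varepsilon_X=\sum_{i\in X}\varepsilon_i$.

**Lemma 2.** *For every order $k$, there is a circuit $W$, with gates $1+O(\epsilon)$ and range independent of $\epsilon$, such that*

$$
WH'W^\dagger=\sum_i\varepsilon_i+\sum_{j=1}^k\epsilon^jZ_j+\sum_Xv_X,
\qquad \pm v_X\le C\epsilon\,\varepsilon_X+C\epsilon^{k+1}. \tag{4}
$$

*The $Z_j$ are finite-range operators on the kernel, and the sets $X$ have bounded diameter. The construction respects every on-site conservation law of $H'$.*

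*Proof.* Let $P_X$ project onto the kernel in $X$. At step $j$, for each local term $F_X$ of order $\epsilon^j$, set

$$S_X=\varepsilon_X^{-1}(1-P_X)F_XP_X-{\rm H.c.}$$

The commutator $[S_X,\sum_i\varepsilon_i]$ cancels the off-diagonal blocks of $F_X$. Apply the gates $e^{\epsilon^jS_X}$ in finitely many layers. Their ordering affects only higher orders.

Each $S_X$ has finite rank on $X$ and conserves particle number. All generated terms are therefore local and bounded by $C(1+\sum_{i\in X}n_i)$. After $k$ steps, the blocks $P_XF_XP_X$ define the $Z_j$. The excited blocks, and the changes caused by extending $Z_j$ to Fock space, are bounded by $C\epsilon\,\varepsilon_X$. The Taylor remainder is bounded by $C\epsilon^{k+1}(1+\varepsilon_X)$. ∎

On a finite torus, $\sum_j\epsilon^jZ_j$ agrees through order $k$ with the usual effective Hamiltonian, up to a unitary $1+O(\epsilon)$ that respects the conservation laws. In both applications below, the first and third orders vanish, and the second depends only on the conserved wall number. Such a unitary cannot change $Z_4$, so we may compute it by ordinary perturbation theory.

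## III. RESULTS AND DISCUSSION

### A. Resonances with hardcore and three-body constraints

Write $V=U_{AB}$ and choose integers $p>q\ge1$. We consider two families.

* **Family I:** HCBs or TBCs with $0<V<U_A$. For TBCs we also require $V<U_B$.
* **Family II:** HCBs with $U_A<V<2U_A$ and $q\ge2$.

The interaction ratios are always kept in a compact subset of these ranges.

**TABLE I.** Resonance points, resonant rung states $(n_A,n_B)$, and crystal fillings.

| | Family I | Family II |
|---|---|---|
| $\lambda$ | $(p-q)U_A+V$ | $(p-q)U_A$ |
| $\mu_A$ | $(p-1)U_A+bV$ | $(p-1)U_A$ |
| $\mu_B-\lambda$ | $(b-1)U_B+(q-1)V$ | $U_A+(q-2)V$ |
| Deep, empty | $(p-1,b)$ | $(p-1,0)$ |
| Deep, filled | $(p,b)$ | $(p,0)$ |
| Shallow, empty | $(q-1,b-1)$ | $(q-1,0)$ |
| Shallow, filled | $(q,b-1)$ | $(q,0)$ |
| Shallow, wall | $(q-1,b)$ | $(q-2,1)$ |
| Wall hopping $\gamma$ | $b$ | $0$ |
| $\nu_A$ | $p+q-1-1/L$ | $p+q-1-2/L$ |
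| $\nu_B$ | $2b-1+1/L$ | $1/L$ |

To verify the table, let $(k,l)$ be the deviation of the occupations from the empty state, and let $\varepsilon^0$ be the corresponding energy at resonance. In family I, a shallow rung has

$$
\varepsilon^0=\tfrac V2(k+l)(k+l-1)+\tfrac{U_A-V}2k(k-1)+\tfrac{U_B-V}2l(l-1).
$$

On a deep rung, $l\le0$ and the last term is replaced by

$$\tfrac{U_B-V}2l(l+1)-(U_A-V)(p-q)l.$$

In family II, both rungs have $\varepsilon^0=U_Ak(k-1)/2$ for $l=0$. For $l=1$, a shallow rung has $(k+1)[V+U_A(k-2)/2]$, and a deep rung has this energy plus $(V-U_A)(p-q)$.

In each case $\varepsilon^0$ vanishes exactly on the listed states. Elsewhere it is at least $cU_A(1+n_i)$.

Away from resonance, let $u_d,u_s,u_w$ be the energies of the filled deep, filled shallow and wall states relative to the corresponding empty state. These are independent affine coordinates on $(\lambda,\mu_A,\mu_B)$ space. Define

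$$\delta=u_d-u_s,\qquad \bar u=(u_d+u_s)/2,\qquad J=t\sqrt{pq}.$$

Let $H_r$ contain these detunings and all hops that begin and end in resonant states. The possible hops follow from Table I.

* Along the superlattice direction, filled and empty rungs exchange with amplitude $J$. Walls cannot move or be crossed.
* Along a deep column, filled and empty rungs exchange with amplitude $pt$.
* Along a shallow column, an empty rung exchanges with a filled rung with amplitude $qt$, and with a wall with amplitude $\gamma t$.

Up to a constant, $H=\sum_i\varepsilon_i^0+H_r+\sum v_{ij}$. Each $v_{ij}$ has a vanishing block between resonant states and is bounded by $Cu(1+n_i+n_j)$, where $u=t+|u_s|+|u_d|+|u_w|$. Applying the Cauchy-Schwarz inequality to its off-diagonal block gives

$$\pm v_{ij}\le C\sqrt{u/U_A}\,\big(u+\varepsilon_i^0+\varepsilon_j^0\big). \tag{5}$$

We next solve one *segment* of the ladder, consisting of a wall and the $2\ell-1$ rungs before the next wall. Assume $u_su_d<0$. The Jordan-Wigner transformation gives free fermions with levels $u_d$ and $\bar u\pm\Delta(k_j)$, where

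$$\Delta(k)=\sqrt{\delta^2/4+4J^2\cos^2k},\qquad k_j=\frac{\pi j}{2\ell},\quad 1\le j<\ell .$$

No level is zero, so the segment has a unique ground state. Its energy is

$$E(\ell)=u_w+\min(0,u_d)+(\ell-1)\bar u-\sum_j\Delta(k_j).$$

Define $\kappa(s)>0$ by $4J^2\sinh^2\kappa=s^2+\delta^2/4$. We use the identities

$$
\Delta=\frac1\pi\int_0^\infty\ln\Big(1+\frac{\Delta^2}{s^2}\Big)ds,
\qquad
\prod_{j=1}^{\ell-1}\big[s^2+\Delta(k_j)^2\big]=J^{2\ell-2}\frac{\sinh2\ell\kappa}{\sinh2\kappa}.
$$

Since $2J^2\sinh2\kappa=\sqrt{(s^2+\delta^2/4)(s^2+\Delta(0)^2)}$, they give

$$E(\ell)=\ell e_\infty-\eta+R(\ell), \tag{6}$$

where $e_\infty$ is the wall-free energy per cell and

$$
\eta=\min(u_s,0)-u_w-\tfrac12\big[\Delta(0)-|\delta|/2\big],
\qquad
R(\ell)=-\frac1\pi\int_0^\infty\ln\big(1-e^{-4\ell\kappa(s)}\big)\,ds. \tag{7}
$$

Expanding the logarithm shows that the wall interaction $R$ is positive, strictly decreasing and strictly convex. For $J\ll\delta$, its leading term is

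$$r_\ell=\frac{J^{4\ell}}{\pi}\int_0^\infty\frac{ds}{(s^2+\delta^2/4)^{2\ell}}
=\binom{4\ell-2}{2\ell-1}\frac{J^{4\ell}}{\delta^{4\ell-1}}. \tag{8}$$

### B. Stripe crystals in the bilayer

**Theorem 1.** *Let $d=2$, $L\ge2$ and $q>\gamma$, in either family. Assume $\delta>0$ and $|\bar u|\le\delta/4$. There is a threshold $\eta_0=2J^2/\delta+O(t^4/\delta^3)$, defined below, with the following property. Suppose*

$$u_s-u_w=\eta_0+\vartheta L\,r_{L-1},$$

*with $\vartheta$ in a compact subset of $(0,1)$. If $t/\delta$ is sufficiently small, and then $U_A/\delta$ sufficiently large, $H$ is an $L$-crystal with the fillings in Table I.*

*Proof.* Put $\epsilon=t/\delta$. Let $\varepsilon_i$ equal $u_d$ on a filled deep rung, $|u_s|$ on an empty shallow rung, and zero on the other resonant states. On nonresonant states let it equal $\delta(1+n_i)$. This last choice only adds errors of the form (5).

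Apply Lemma 2 to $H_r$ at order $4L-4$, keeping the conserved term $(u_w-u_s)\sum_xw_x$ separate. The gates act only on resonant states, so they preserve $\varepsilon_i^0$ and the bound (5). They also conserve the wall number in every column. Odd orders vanish in ordinary perturbation theory because the lattice is bipartite. At second order, each filled shallow rung contributes $-2J^2/\delta$.

*Step 1: walls align along columns.* Fourth-order processes with only horizontal hops are diagonal and depend on one row. Every other linked process first moves a particle from a filled shallow rung $i$ to one of two deep neighbors. It then makes two vertical hops and annihilates the particle-hole pair. All three intermediate energies equal $\delta$.

Let $j$ be a vertical neighbor of $i$. Put $\tau_j=q$ if $j$ is filled and $\tau_j=\gamma$ if it is a wall. In units of $t^4/\delta^3$, the possibilities are:

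* the particle moves and returns, giving a one-rung term;
* the hole moves to $j$ and returns, giving $-2pq\,\tau_j^2$;
* both move to the row of $j$, in either order, giving $-4p^2q\,\tau_j$ times the operator that swaps $i$ and $j$.

After subtracting one-rung terms, each vertical bond therefore carries $(t^4/\delta^3)Y_{ij}$, with

$$
Y_{ij}=2pq\Big[(q^2-\gamma^2+2pq)(w_i-w_j)^2-2p\gamma(\sigma_i^+\sigma_j^-+{\rm H.c.})\Big].
$$

This vanishes on aligned bonds and satisfies

$$Y_{ij}\ge2pq(q-\gamma)(q+\gamma+2p)(w_i-w_j)^2. \tag{9}$$

The coefficient is positive because $q>\gamma$.

Each higher-order term conserves the wall number in every column. It is therefore diagonal on configurations that are vertically aligned throughout a rectangle containing its support. We can replace it by a function of one row, with an error bounded by $C\delta\epsilon^5$ times the number of nearby misaligned bonds. Averaging over the vertical period of the circuit causes an error of the same kind.

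Up to these errors, the effective Hamiltonian is the sum of the $Y_{ij}$ terms and a classical energy $F(w)$ for each row. Here $F$ is the perturbative energy per row of the vertically aligned configuration $w$.

*Step 2: the row energy.* An aligned configuration is the unique unperturbed state in its sector. Its energy is thus given by the nondegenerate linked-cluster expansion. A wall column simply removes all bonds touching it.

Let $a_s$ be the total weight per row of wall-free clusters touching $s$ specified consecutive shallow columns and no others. Such a cluster spans at least $2(s-1)$ gaps between adjacent columns. Number conservation requires at least two hops across each gap, so $a_s=O(\delta\epsilon^{4(s-1)})$.

For $s\ge2$, a cluster of this minimal order has no vertical hop, and its weight is the same as in the ladder. A segment of length $\ell$ admits $\max(\ell-s,0)$ horizontal placements. Comparison with Eqs. (6) and (8) gives

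$$a_{\ell+1}=r_\ell[1+O(\epsilon)].$$

Truncate all weights at order $4L-4$ and define

$$\eta_0=-\sum_{s\le L}s\,a_s,\qquad R_\ell=\sum_{\ell<s\le L}(s-\ell)a_s .$$

Then $R_\ell=0$ for $\ell\ge L$, while $R_{L-1}=r_{L-1}$ and $R_\ell=r_\ell[1+O(\epsilon)]$ for smaller $\ell$. With $\eta'=u_s-u_w-\eta_0$, we obtain

$$F={\rm const}-\eta'\sum_xw_x+\sum_{\rm segments}R_\ell={\rm const}+\sum_x f_x,$$

where

$$
f_x=\frac{\eta'}L\prod_{j=0}^{L-1}(1-w_{x-je_1})
+\sum_{\ell<L}\Big[R_\ell-\frac{L-\ell}{L}\eta'\Big]\mathbf 1_{x,\ell}.
$$

Here $\mathbf 1_{x,\ell}$ indicates that a segment of length $\ell$ starts at $x$. The identity holds because the first product equals one on exactly $\max(\ell-L,0)$ cells of each segment.

For $\eta'=\vartheta Lr_{L-1}$ and small $\epsilon$, every coefficient in $f_x$ is at least a positive constant times $r_{L-1}$. Thus the $f_x$ vanish throughout an interval only if its walls have spacing $L$.

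*Step 3: stability.* Apply Lemma 1 with $E_*$ a small multiple of $r_{L-1}$ and

$$h_x=\sum_{i\in x}(\varepsilon_i^0+\varepsilon_i)+\frac{t^4}{\delta^3}(w_x-w_{x+e_2})^2+f_x .$$

Let $g_x$ be the same expression with $(w_x-w_{x+e_2})^2$ replaced by $Y_{x,x+e_2}$. By Eq. (9), the constant $c$ is independent of $\epsilon$, as is the range.

The errors from Eq. (4) and Step 1 give $\beta=O(\epsilon)$. At fixed $\epsilon$, the errors (5) contribute an amount to $\beta$ that vanishes as $U_A/\delta\to\infty$. Lemma 1 completes the proof. ∎

For example, family II with $(p,q)=(3,2)$ gives plateaus at $n=4-1/L$. Family I covers both constraints and the ratio $U_{AB}=U_A/2$ used in Ref. [9]. There $n$ is an integer, while each layer has a fractional filling.

### C. Phase diagram in one dimension

In the ladder, no expansion in $t/\delta$ is needed. Define

$$\eta_L=(L+1)R(L)-LR(L+1)\quad(L\ge1). \tag{10}$$

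Strict convexity of $R$ implies $\eta_1>\eta_2>\cdots$, and $\eta_L\to0$. Let $\mathcal I_1=(\eta_1,\infty)$ and $\mathcal I_L=(\eta_L,\eta_{L-1})$ for $L\ge2$.

**Theorem 2.** *Let $d=1$ and $L\ge1$, in either family. Let $(u_s,u_d,u_w)/t$ range over a compact set on which $u_su_d<0$ and $\eta\in\mathcal I_L$, with $\eta$ given by Eq. (7). For sufficiently large $U_A/t$, $H$ is an $L$-crystal. Its fillings are those of Table I if $\delta>0$. If $\delta<0$, $\nu_A$ is larger by $1/L$.*

*Proof.* Equation (6) gives

$$\frac{E(\ell+1)}{\ell+1}-\frac{E(\ell)}{\ell}=\frac{\eta-\eta_\ell}{\ell(\ell+1)}.$$

Hence $e_L=E(L)/L$ is the unique minimum, and it lies strictly below $e_\infty$. Call a segment *perfect* if it has length $L$ and is in its ground state. There is $c_0>0$, of order $t$, such that every other segment state has energy at least $\ell e_L+c_0\ell$.

We turn this into a local inequality. Write $H_r-Me_L=\sum_xA_x$, where $A_x$ contains the terms within cell $x$, its bond to the previous cell, and $-e_L$. Let $\Pi_x$ project onto a resonant segment of length $L$ starting at $x$, and let $G_x\le\Pi_x$ project onto its perfect state. Define

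$$
\tilde A_x=\Pi_x\sum_{y=x}^{x+L-1}A_y+\Big(1-\sum_{y=x-L+1}^x\Pi_y\Big)A_x,
\qquad
Q_x=1-\sum_{y=x-L+1}^xG_y .
$$

Then $\sum_x\tilde A_x=\sum_xA_x$ and $\tilde A_x=Q_x\tilde A_xQ_x$. The projectors $G_y$ commute with each other and with all $\tilde A_x$.

Consider an interval $X=[x_-,x_+]$, with all rungs within distance $L+1$ of it resonant. We claim that

$$\sum_{x\in X}\tilde A_x\ge c_0\sum_{x\in X}Q_x-C(Q_{x_-}+Q_{x_+}), \tag{11}$$

with $C$ independent of $|X|$. Fix the wall positions and the values of the $G_y$. Complete segments satisfy the required bound. An end piece belonging to a perfect segment contributes zero. Any other end piece has $Q_{x_\pm}=1$ and differs from a complete segment of the same length by terms of bounded norm. This proves Eq. (11).

Choose $|X|\ge4C/c_0$ and put

$$g_X=\frac1{|X|}\Big[\sum_{x\in X}\tilde A_x+C(Q_{x_-}+Q_{x_+})-\frac{2C}{|X|}\sum_{x\in X}Q_x\Big].$$

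The translates of $g_X$ sum to $H_r-Me_L$. On resonant states, $g_X$ lies between two positive multiples of $t\sum_{x\in X}Q_x$. On other states it is $O(t)$, and it preserves the set of nonresonant rungs. Add to $g_X$ the average of $\varepsilon_i^0$ over its support $X^+$. For large $U_A/t$, the result is bounded above and below by fixed multiples of

$$h_X=t\sum_{x\in X}Q_x+\sum_{i\in X^+}\varepsilon_i^0 .$$

Finally, controlled on $\Pi_x$, rotate the perfect segment state into a Fock state with the same particle numbers. These gates commute with each other, with the wall projectors and with $\varepsilon_i^0$. They make $h_X$ diagonal, and its local zero-energy configurations are the period-$L$ patterns.

Equation (5) now gives $\beta=O(\sqrt{t/U_A})$, so Lemma 1 applies. A perfect segment contains $L-1$ fermions for $\delta>0$ and $L$ fermions for $\delta<0$. This gives the stated fillings. ∎

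The intervals $\mathcal I_L$ cover all $\eta>0$ except their endpoints. Equation (10) therefore locates each fixed plateau boundary up to $o(t)$ as $U_A/t\to\infty$. These plateaus have widths of order $t$. As $\delta/J\to0$,

$$
\eta_L\to J\Big[L\cot\frac{\pi}{4L+4}-(L+1)\cot\frac{\pi}{4L}\Big],
$$

so their widths in $\eta$ decrease only as $\pi J/(6L^2)$.

For HCBs in family I with $(p,q)=(2,1)$, the resonance is at $\lambda=U_A+U_{AB}$. This is the region between the lobes ${\rm MI}_3^l$ and ${\rm MI}_3^r$ of Ref. [9]. For $\delta<0$, the crystals have $n=3+1/L$ and form a staircase between ${\rm MI}_3^r$ and ${\rm MI}_4^r$.

### D. Equal chemical potentials

Because $N_A$ and $N_B$ are separately conserved, the crystals above are ground states at their fixed layer populations for any chemical potentials. The phase diagrams of Ref. [9], however, were drawn at $\mu_A=\mu_B$. In the last example this imposes $u_w=u_s$, and Eq. (7) gives $\eta<0$. That plane therefore misses this staircase.

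For TBCs at equal chemical potentials,

$$u_w-u_s=(U_B-V)-(q-1)(U_A-V).$$

Theorems 1 and 2 then apply by tuning $U_B$. With $q=2$, a difference $U_A-U_B$ of order $t$ suffices in the ladder.

For HCBs, a new phase occurs even with both the chemical potentials and the interaction ratio chosen as in Ref. [9].

**Theorem 3.** *Consider the HCB ladder with $\mu_A=\mu_B=\mu$ and $U_A=2U_{AB}$. For every sufficiently large integer $p$, and then sufficiently small $t/U_A$, there is a nonempty open set in the $(\lambda,\mu)$ plane where $H$ is a 2-crystal with $(\nu_A,\nu_B)=(p+\tfrac12,\tfrac32)$. It lies near $\lambda=[2(p-1)+\tfrac35]U_{AB}$.*

*Proof.* Set $U_{AB}=1$ and write $\lambda=2(p-1)+\alpha$. Take $0.55<\alpha<0.65$ and $0.6<\mu-\lambda<0.8$. The lowest deep state is $(p,1)$. The lowest shallow states are $(1,0)$ and $(0,1)$, and we call the latter a wall. The on-site gap is bounded below uniformly in $p$.

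Apply Lemma 2 directly to $H$ at fourth order. The virtual A hops across a bond are:

| Channel | Shallow state | Direction | Squared amplitude$/t^2$ | Energy cost |
|---|---|---|---|---|
| 1 | $(0,1)$ | into shallow rung | $p$ | $\alpha$ |
| 2 | $(1,0)$ | into shallow rung | $2p$ | $1+\alpha$ |
| 3 | $(1,0)$ | out of shallow rung | $p+1$ | $3-\alpha$ |

A B hop into the state $(1,0)$ has squared amplitude $t^2$ and cost $p-1+\alpha$. Through fourth order, the effective Hamiltonian is

$$
-\eta'\sum_xw_x+t^4\sum_x\Big[I\big(w_x-\tfrac12\big)\big(w_{x+1}-\tfrac12\big)-Y(\sigma_x^+\sigma_{x+1}^-+{\rm H.c.})\Big],
$$

up to a constant, where

$$\eta'=2pt^2\Big[\frac{3-5\alpha}{\alpha(1+\alpha)(3-\alpha)}+O(1/p)\Big]+O_p(t^4).$$

For large $p$ and small $t$, this continuous function vanishes at some $\alpha=3/5+O(1/p)$. Exchange requires two A hops and two B hops, so $Y=O(p)$.

The order-$p^2$ part of $I$ comes from two A channels sharing a deep rung. Let their squared amplitudes be asymptotically $pt^2g$ and $pt^2g'$, and their costs $x$ and $x'$. Exciting both costs $x+x'\pm2$, with the plus sign when both point into, or both out of, their shallow rungs. The fourth-order paths and the normalization term contribute $p^2t^4$ times

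$$
I_{cc'}=gg'\Big[\frac{x+x'}{(xx')^2}-\frac{(1/x+1/x')^2}{x+x'\pm2}\Big].
$$

At $\alpha=3/5$, the strengths are $1,2,1$ and the costs are $3/5,8/5,12/5$. Therefore

$$
\begin{aligned}
I/p^2&\longrightarrow I_{11}+I_{22}+I_{33}+2I_{23}-2I_{12}-2I_{13}\\
&=625\Big(\frac1{108}+\frac1{832}+\frac1{14688}-\frac1{576}-\frac{11}{1512}+\frac1{108}\Big)>6 .
\end{aligned}
$$

Consider the nonempty open set near this $\alpha$ where $|\eta'|<It^4/2$. After distributing the field over bonds and adding a constant, each diagonal bond term vanishes on alternating configurations and is at least $It^4/4$ otherwise.

Use these bond terms together with the on-site energies as $g_x=h_x$ in Lemma 1. The range and $c$ are independent of $p$. The exchange term and the errors in Eq. (4) give $\beta=O(1/p)+O_p(t)$. Taking $p$ large and then $t$ small proves the theorem. ∎

## IV. CONCLUSION

The strong-coupling phase diagram of Eq. (1) contains Mott crystals of every period, in both the bilayer and the ladder and for both constraints on layer-B. They have a uniform spectral gap and exactly quantized fractional layer fillings. Several families also have a noninteger total filling per supercell. Any finite number of these periods occurs at sufficiently small nonzero $t/U_A$. A mean-field state that repeats every supercell cannot represent any of those with $L\ge2$.

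We have not made the coupling thresholds numerically explicit, and we do not claim that the crystals survive at the particular values $U_A/t=20$ or $80$ used in Ref. [9]. The transitions between neighboring plateaus also remain undetermined. The bilayer windows in Theorem 1 narrow rapidly with $L$. The ladder plateaus, whose widths are of order $t$, are the natural targets for simulations and site-resolved experiments at fixed layer populations.
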